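# Early extinction of self-similar fragmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the small-time behavior of the law of the extinction time $\zeta$ of a conservative self-similar fragmentation with index $\alpha<0$, that is, the lower tail of the height of the associated continuum tree. For every non-geometric dislocation measure, $t^{1/|\alpha|}\ln\mathbb P(\zeta\le t)$ has a finite limit $-\lambda$. When particles split into $d$ pieces according to a regular density, at finite or infinite rate, $\mathbb P(\zeta\le t)$ has exact order $t^{-(1+1/|\alpha|)/(d-1)}\exp(-\lambda t^{-1/|\alpha|})$. We obtain an asymptotic equivalent for the Ford, beta-splitting and $d$-ary trees, and show that for some uniform fragmentations the prefactor oscillates instead. When the equivalent holds, the process conditioned on early extinction converges to a fragmentation of index $+1$, whatever the value of $\alpha$.

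## 1 Introduction

In a self-similar fragmentation with negative index, small particles break faster than large ones, and the whole mass turns to dust at a finite time $\zeta$. This time is also the height of a continuum random tree [9]. Haas [8] found the exact order of $\mathbb P(\zeta>t)$ as $t\to\infty$. One long-lived line of descent is enough to delay extinction, and her proof follows one or two tagged fragments.

This article treats the other tail, which is of a different nature. Extinction before a small time $t$ constrains about $t^{-1/|\alpha|}$ fragments simultaneously, and following a fixed number of them does not suffice. Precise results exist for the Brownian tree, whose height has an explicit law [3], and for the stable trees, which Duquesne and Wang [5] treat through explicit transforms. For general finite dislocation measures, Goldschmidt and Haas [6, Lemma 2.2] give polynomial upper bounds. To our knowledge, even the existence of an exponential rate was unknown outside the solvable cases. We find the rate, the polynomial correction and the behavior of the conditioned process.

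Our starting point is a nonlinear equation for the law of $\zeta$. It resembles the equation for self-similar profiles in Smoluchowski's coagulation model, whose tails were predicted by van Dongen and Ernst [4]. For certain kernels of degree zero, Niethammer and Velázquez [12] proved that these profiles have an exponential rate, and that the rescaled prefactor converges weakly, along subsequences, to a measure solving a convolution equation. We follow the same outline. The main additional step is to pass from averages to pointwise bounds, which requires showing that the prefactor does not concentrate near a lattice at any scale.

**Organization of the paper.** Section 2 recalls the model and Section 3 states the results. They are proved in Sections 4 to 8. Examples are worked out in Section 9.

**Notation.** The letters $c,C$ denote positive constants that may change from line to line. We write $u\asymp v$ when $cv\le u\le Cv$, and $u\sim v$ when $u/v\to1$. For a vector $y$ with positive entries, $|y|$, $y_+$ and $y_-$ are the sum, the maximum and the minimum of the entries.

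## 2 Background on self-similar fragmentations

**The model.** Let $\nu$ be a non-zero measure on the non-increasing sequences $\mathbf s=(s_i)_{i\ge1}$ in $[0,1)$ with $\sum_i s_i=1$, such that $\int(1-s_1)\nu(\mathrm d\mathbf s)<\infty$. In the $(\alpha,\nu)$-fragmentation $F$, particles evolve independently, and a particle of mass $\mu$ splits into masses $\mu\mathbf s$ at rate $\mu^\alpha\nu(\mathrm d\mathbf s)$. We refer to Bertoin [1, 2] for the construction. The process starts from one particle of mass 1, and there is no erosion.

We write $\#\mathbf s$ for the number of non-zero terms of $\mathbf s$. The measure $\nu$ is *geometric* if, for some $r\in(0,1)$, all these terms are $\nu$-a.e. powers of $r$.

**The extinction time.** We assume $\alpha<0$ and set
$$a:=|\alpha|,\qquad \zeta:=\inf\{t:F(t)=0\},\qquad g(x):=\mathbb P(\zeta\le x^{-a}).$$
Thus $g(x)$ is the probability that a particle of mass $x$ has vanished by time 1. The function $g$ decreases from $g(0)=1$ to $0$. All positive moments of $\zeta$ are finite [7, Proposition 14], so
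$$1-g(x)\le C\min(x,x^2).\tag{2.1}$$

## 3 Main results

### 3.1 The lower tail of $\zeta$

**Theorem 1.** *If $\nu$ is not geometric, the limit*
$$\lambda:=-\lim_{t\to0}t^{1/a}\ln\mathbb P(\zeta\le t)$$
*exists and is finite. For every $c>0$,*
$$\lambda\ge c\Big(\int(1-s_1^a)\,e^{c(\#\mathbf s-1)}\nu(\mathrm d\mathbf s)\Big)^{-1/a}.\tag{3.1}$$
*On the other hand, $\lambda=0$ if $\limsup_{\eta\to0}\eta\ln\nu(s_1\le\eta)=0$.*

For example, if particles split into a random number of equal pieces and $\nu$ is not geometric, then $\lambda>0$ exactly when this number has an exponential moment.

**Main hypothesis.** Let $d\ge2$, and let $\mathrm ds=\mathrm ds_2\cdots\mathrm ds_d$ be Lebesgue measure on $\{s\in(0,1)^d:|s|=1\}$. We say that $(\mathbf H)$ holds if $\nu$ is the image of $f(s)\mathrm ds$ under decreasing rearrangement, where $f$ is symmetric, positive and locally Lipschitz, and its extension $f(y):=f(y/|y|)$ to $(0,\infty)^d$ satisfies, up to null sets,
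$$\sup_y|y_1\partial_1\ln f(y)|<\infty,\qquad \limsup_{y_1/|y|\to1}y_1\partial_1\ln f(y)\le d.\tag{$\mathbf H$}$$
For $d=2$, regard $f$ as a function of the smaller piece $s$. Then $(\mathbf H)$ says that $sf'(s)/f(s)$ is bounded and has lower limit at least $-2$ at $0$. The second condition follows from $\int(1-s_1)\,\mathrm d\nu<\infty$ whenever the limit exists.

Under $(\mathbf H)$, Theorem 1 gives $0<\lambda<\infty$. Define
$$\theta:=\frac{1+a}{d-1},\qquad m:=\int\prod_{i\le d}s_i^\theta\,\nu(\mathrm d\mathbf s),\qquad \nu^*(\mathrm d\mathbf s):=\frac1m\prod_{i\le d}s_i^\theta\,\nu(\mathrm d\mathbf s),\qquad c_*:=\Big(\frac\lambda{am}\Big)^{\frac1{d-1}}.$$
Since $\prod_{i\le d} s_i^\theta\le(1-s_1)^{1+a}$, the measure $\nu^*$ is a probability even when $\nu$ is infinite. Our main result is the following.

**Theorem 2.** *Assume $(\mathbf H)$. Then, as $t\to0$,*
$$\mathbb P(\zeta\le t)\ \asymp\ t^{-\theta/a}\exp\big(-\lambda t^{-1/a}\big).$$
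*Moreover, let $h(x):=c_*^{-1}x^{-\theta}e^{\lambda x}g(x)$. Every sequence $R_n\to\infty$ has a subsequence along which $h(R_n\,\cdot)$ converges locally uniformly on $(0,\infty)$. The limit $\phi$ is bounded away from $0$ and $\infty$, and solves*
$$\phi(x)=\int\prod_{i\le d}\phi(xs_i)\,\nu^*(\mathrm d\mathbf s),\qquad x>0.\tag{3.2}$$

The power of $t$ therefore depends on $\nu$ only through the number of pieces. For the standard models we can identify $\phi$.

**Theorem 3.** *Hypothesis $(\mathbf H)$ holds, and*
$$\mathbb P(\zeta\le t)\ \sim\ c_*\,t^{-\theta/a}\exp\big(-\lambda t^{-1/a}\big),\tag{3.3}$$
*when $f$ is a multiple of one of the following densities.*

1. *(Dirichlet and beta-splitting.) $\prod_is_i^{b-1}$ with $(d-1)b+a\le3$. Here $b>0$, or $d=2$ and $b>-1$.*
2. *(Ford.) $a(s_1s_2)^{-a-1}+(2-4a)(s_1s_2)^{-a}$, with $d=2$ and $a\in(0,1)$.*
3. *($d$-ary growing trees.) $\prod_is_i^{1/d-1}\sum_i(1-s_i)^{-1}$, with $a=1/d$.*

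In general, however, the two-sided estimate of Theorem 2 cannot be improved to an equivalent of this form.

**Theorem 4.** *Let $\nu$ be the uniform splitting law into $d$ pieces, and let $\alpha=2-d$. For all large $d$, the quantity $t^{\theta/a}\exp(\lambda t^{-1/a})\,\mathbb P(\zeta\le t)$ has no limit as $t\to0$.*

We do not have a general criterion for (3.3), nor a closed formula for $\lambda$.

### 3.2 The process conditioned on early extinction

**Theorem 5.** *Assume $(\mathbf H)$ and put $\tau:=(a/\lambda)\,t^{1+1/a}$. Conditionally on $\zeta\le t$, the variable $(t-\zeta)/\tau$ converges in law, as $t\to0$, to a standard exponential variable.*

*If (3.3) also holds, then under the same conditioning $(F(\tau u))_{u\ge0}$ converges to the $(1,\nu^*)$-fragmentation, in the sense of finite-dimensional marginals in $\ell^1$.*

On this time scale the conditioning reverses the sign of the index and makes the splitting rate finite.

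## 4 Proof of Theorem 1

### 4.1 The equation for $g$

**Lemma 6.** *The function $g$ is positive and locally absolutely continuous on $(0,\infty)$. For almost every $x$,*
$$-g'(x)=a\,x^{-1-a}\int\Big(\prod_ig(xs_i)-g(x)\Big)\nu(\mathrm d\mathbf s).\tag{4.1}$$

**Proof.** Let $(u_j,\mathbf s^j)$ be the atoms of a Poisson measure with intensity $\mathrm du\otimes\nu$. Mark each atom with $B_j=\sup_{i\ge2}(s^j_i)^a\zeta_{j,i}$, where the $\zeta_{j,i}$ are independent copies of $\zeta$. Put $Z_u=\prod_{u_j\le u}(s_1^j)^a$ and $A_u=\int_0^uZ_r\,\mathrm dr$.

In the Poissonian construction [1], follow the largest piece at each dislocation. This shows that, for each $u$,
$$\zeta\overset{(\mathrm d)}=\max\Big(A_u+Z_u\zeta',\ \sup_{u_j\le u}\big(A_{u_j}+Z_{u_j-}B_j\big)\Big),$$
with $\zeta'$ another independent copy. Read the atoms backwards from $u$. The right-hand side is then the value at time $u$ of a process $X$ that starts at $\zeta'$, grows at unit speed, and jumps to $\max(s_1^aX,B)$ at each atom. So the law of $\zeta$ is stationary for $X$.

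Take $\chi$ with $\chi'\in C_c(0,\infty)$. By (2.1), the jump of $\chi(X)$ caused by $\mathbf s$ has mean absolute value at most $C(1-s_1)$. The compensation formula and Fubini's theorem give
$$\mathbb E[\chi'(\zeta)]=\int_0^\infty\chi'(t)\int\Big(\prod_i\mathbb P(s_i^a\zeta\le t)-\mathbb P(\zeta\le t)\Big)\nu(\mathrm d\mathbf s)\,\mathrm dt,$$
which is (4.1).

Finally, suppose that $g$ has a first zero. Slightly to the right of it, the left side of (4.1) vanishes, while the right side is positive, since (2.1) makes the infinite products converge. Hence $g>0$. $\square$

We record some consequences. By monotonicity and (2.1),
$$\prod_ig(ys_i)-g(y)\ge-Cy(1-s_1)g(y).\tag{4.2}$$
So for any finite measure $\nu_0\le\nu$ and almost every $x\ge1$,
$$\int\prod_ig(xs_i)\,\nu_0(\mathrm d\mathbf s)\le Cx^{1+a}\big(g(x)-g'(x)\big).\tag{4.3}$$
Integrating over $[x,x+1]$ gives, for all $x\ge1$,
$$\int\prod_ig((x+1)s_i)\,\nu_0(\mathrm d\mathbf s)\le Cx^{1+a}g(x).\tag{4.4}$$

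In the other direction, $\prod_ig(ys_i)-g(y)\le(g(ys_1)-g(y))\prod_{i\ge2}g(xs_i)$ for $y\ge x$. A change of variables bounds $\int_x^\infty y^{-1-a}(g(ys_1)-g(y))\,\mathrm dy$ by $s_1^a\int_{xs_1}^xy^{-1-a}g(y)\,\mathrm dy$. Therefore
$$a\int_x^\infty y^{-1-a}\Big(\prod_ig(ys_i)-g(y)\Big)^+\mathrm dy\le x^{-a}(1-s_1^a)\prod_ig(xs_i).\tag{4.5}$$

### 4.2 The exponential rate

Put $L=-\ln g$ and $\ell(x)=L(x)/x$. By (2.1), $\ell(x)\le Cx$ near $0$.

• *The function $\ell$ is bounded.* Apply (4.4) and Jensen's inequality with a non-zero $\nu_0$ carried by $\{s_1\le1-2\eta\}$. For large $x$ this gives
$$\ell(x)\le(1+1/x)\sup_{y\le(1-\eta)x}\ell(y)+C\,\frac{\ln x}x.$$
The errors are summable along a geometric sequence, so $\ell$ is bounded.

• *The function $\ell$ converges.* Take $\nu_0=(1-s_1)\nu$. Sample $\mathbf s$ from the normalized measure $\nu_0$, let $S$ be a size-biased pick from $\mathbf s$, and put $D(x)=\ell(x)-\mathbb E[\ell(xS)]$. By (4.3) and Jensen's inequality,
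$$xD(x)\le\ln\big(Cx^{1+a}(1+L'(x))\big)\qquad\text{for a.e. }x\ge1.$$
The averages of $L'$ over the intervals $[R,2R]$ are bounded, and $|D(x)|\le Cx$ near $0$. Hence $\int_0^\infty D^+(x)\,\mathrm dx/x<\infty$.

Pass to the variable $\ln x$, and denote by a tilde the convolution with a smooth, compactly supported probability density. If $\mathcal U$ is the renewal measure of the non-arithmetic variable $-\ln S$, then
$$\tilde\ell=\mathcal U*\widetilde{D^+}-\mathcal U*\widetilde{D^-}.$$
This smoothing makes integrable functions directly Riemann integrable, so we may use the key renewal theorem. If $\mathbb E|\ln S|=\infty$, it gives $\tilde\ell\to0$. Otherwise, $\tilde\ell\ge0$ forces $D^-$ to be integrable too, and $\tilde\ell$ tends to $(\mathbb E|\ln S|)^{-1}\int_0^\infty D(x)\,\mathrm dx/x$. The limit does not depend on the smoothing density. Since $L$ is monotone, $\ell$ has the same limit.

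• *Proof of (3.1).* Choose $x_0$ such that $x_0^a$ exceeds the integral in (3.1), and put $\bar g(x)=\exp(-c(x/x_0-1)^+)$. Suppose that $g\le\bar g$ on $[0,x]$ for some $x\ge x_0$. Then (4.1) and (4.5) give
$$g(x)\le\bar g(x)\,x^{-a}\int(1-s_1^a)e^{c(\#\mathbf s-1)}\nu(\mathrm d\mathbf s)<\bar g(x).$$
By continuity, $g\le\bar g$ everywhere. So $\lambda\ge c/x_0$.

• *The last assertion.* For small $\eta$, (4.4) gives $g(x)\ge cx^{-1-a}\,\nu\big(s_1\le\frac\eta{x+1}\big)\,e^{-C\eta(x+1)}$. Under the stated condition, $\lambda\le C\eta$ for all small $\eta$. $\square$

## 5 Proof of Theorem 2

We first show that $h$ approximately solves (3.2), and bound its averages. We then prove that its Fourier transform decays, and deduce pointwise bounds.

Throughout, $\varepsilon:=\min(a,\theta,1)$, $k(s):=m^{-1}f(s)\prod_is_i^\theta$, and $\|u\|_{p,R}$ is the norm of $u(R\,\cdot)$ in $L^p([1,2])$. By Theorem 1 and the monotonicity of $g$,
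$$\ln h(x)=o(x),\qquad h(y)\ge c\,h(z)\quad\text{for }1\le y\le z\le y+2.\tag{5.1}$$

### 5.1 An approximate fixed point equation

Define
$$Q[u](x)=\int k(s)\prod_iu(xs_i)\,\mathrm ds,\qquad \mathcal Eu(x)=\int_x^\infty\lambda e^{-\lambda(y-x)}(y/x)^\theta u(y)\,\mathrm dy.$$
Let $q[u](x)$ be the part of $Q[u](x)$ coming from $\{x(1-s_+)>1\}$, and write $q=q[h]$. For $R\ge1$ and $1\le p\le\infty$, Young's inequality and the exponential decay of the kernel give
$$\|\mathcal Eu\|_{p,R}\le C\sum_{j\ge0}4^{-j}\|u\|_{p,2^jR}.\tag{5.2}$$

**Lemma 7.** *For $x\ge2$,*
$$-Cx^{-a}\,\mathcal Eh(x)\le h(x)-\mathcal Eq(x)\le Cx^{-a}h(x-1).$$

**Proof.** Integrate (4.1) over $y\ge x$. By (4.2) and (4.5), the pairs $(y,\mathbf s)$ with $y(1-s_1)\le1$ contribute between $-Cx^{-a}\int_x^\infty g$ and $Cx^{-a}g(x-1)$. For the other pairs, the term $-g(y)$ contributes between $-Cx^{-a}\int_x^\infty g$ and $0$, because $\nu(1-s_1>1/y)\le Cy$. The remaining term equals $c_*x^\theta e^{-\lambda x}\mathcal Eq(x)$, since $d\theta-1-a=\theta$ and $amc_*^{d-1}=\lambda$. $\square$

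The next lemma controls dislocations that produce a small piece.

**Lemma 8.** *Let $u\ge0$ satisfy $\|u\|_{1,T}\le C_0(1+T^{-\theta})$ for all $T>0$. Let $1/R\le\eta\le1$ and $1\le p\le\infty$. The part of $q[u]$ coming from $\{s_-\le\eta\}$ has $\|\cdot\|_{p,R}$-norm at most*
$$C\eta^\varepsilon\sup_{R/d\le T\le R}\|u\|_{p,T},$$
*where $C$ depends on $u$ only through $C_0$.*

**Proof.** By symmetry we may assume $s_1=s_+$. For $x\in[R,2R]$ and $i\ge2$, put $t_i=xs_i/R$. Then $xs_1=x-R|t|$ lies in $[R/d,2R]$, and $t$ lies in
$$\mathcal B=\{t\in(0,2)^{d-1}:\ t_+\ge1/(dR),\ t_-\le2\eta\}.$$
By $(\mathbf H)$, multiplying each coordinate by a bounded factor changes $f$ by a bounded factor. In particular $f(s)\asymp f(1,t)$. By Minkowski's inequality, it suffices to prove that
$$\int_{\mathcal B}f(1,t)\prod_{i\ge2}t_i^\theta u(Rt_i)\,\mathrm dt\le C\eta^\varepsilon.$$
Cover $\mathcal B$ by products of dyadic intervals. On each such box we may replace $t_i^\theta u(Rt_i)$ by $C(t_i^\theta+R^{-\theta})$. All these factors are at most $Ct_+^\theta$, and one of them is at most $C\eta^\theta$. Their product is therefore at most $C\eta^\varepsilon t_+^{1+a-\varepsilon}\le C\eta^\varepsilon t_+$. Finally, $\int_{(0,4)^{d-1}}f(1,t)\,t_+\,\mathrm dt\le C\int(1-s_1)\,\mathrm d\nu$. $\square$

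### 5.2 Bounds on averages

**Lemma 9.** *We have $\|h\|_{1,R}\le C(1+R^{-\theta})$ for $R>0$, and $\int_1^xh\ge cx$ for $x\ge2$.*

**Proof.** • The upper bound is clear for bounded $R$. For $R\ge1$, put $I_R=\frac1{d-1}+[R,dR]$ and $n(R)=R^{-1}\int_{I_R}h$. A sum of $d$ points of $I_R$ lies in $1+I_{dR}$, and $f$ is bounded below on compact subsets of the open simplex. Write (4.4) in terms of $h$ and integrate over $I_{dR}$. This gives $n(dR)\ge c\,n(R)^d$, so
$$c^{1/(d-1)}n(R)\le\big(c^{1/(d-1)}n(d^jR)\big)^{d^{-j}}.$$
By (5.1), the right-hand side tends to 1 as $j\to\infty$.

• Suppose that the lower bound fails. Then there is a sequence of scales $R\to\infty$ along which $\|h\|_{1,TR}\to0$ locally uniformly in $T>0$. For such an $R$ and for $M\ge0$, set
$$u_M(x)=h(x)\exp\big(\min(x,2M-x)/R\big),\qquad A(M)=\sup_{T\ge R}\|u_M\|_{1,T}.$$
The function $A$ is finite and continuous. The exponent in $u_M$ is subadditive and $1/R$-Lipschitz. So the upper bound in Lemma 7 holds with $u_M$ and $q[u_M]$ in place of $h$ and $q$, provided the decay rate in $\mathcal E$ is lowered to $\lambda/2$.

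Fix $\eta\le1/d$, and let $b$ be the supremum of $\|u_M\|_{1,T}$ over $M\ge0$ and $\eta R\le T\le R$. Both $b$ and $A(0)$ tend to $0$ along our sequence. As long as $A(M)\le1$, Lemma 8 applies to $u_M$ with a constant independent of $M$ and $R$. On $\{s_->\eta\}$ the density $k$ is bounded. Writing $A'=\max(A(M),b)$, we get
$$A(M)\le\big(C\eta^\varepsilon+C_\eta A'^{\,d-1}+CR^{-a}\big)A'.$$
Choose $\eta$, then $\delta<1$, then $R$, so that the bracket is at most $1/2$ when $A'\le\delta$, and so that $A(0),b\le\delta/2$. By continuity, $A(M)\le\delta/2$ for all $M$. Letting $M\to\infty$, we find that $h(x)e^{x/R}$ has bounded averages. This contradicts (5.1). $\square$

### 5.3 Decay of the Fourier transform

**Proposition 10.** *For $\chi\in C_c(0,\infty)$, we have $\int\chi(x)h(Rx)e^{\mathrm i\omega x}\,\mathrm dx\to0$ as $\min(R,|\omega|)\to\infty$.*

**Proof.** • *A monotone kernel.* For $N\ge\theta$, put $K(y)=k(y/|y|)\,|y|^{N+1-d}\prod_iy_i^{-N}$. With $s_1=y_1/|y|$,
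$$y_1\partial_1\ln K=y_1\partial_1\ln f+\theta(1-ds_1)+(1-d)s_1-N(1-s_1).$$
By $(\mathbf H)$, the sum of the first three terms is bounded, and its upper limit as $s_1\to1$ is at most $-a$. We fix $N$ so large that
$$y_1\partial_1\ln K\le-a/2.\tag{5.3}$$
By symmetry, $K$ decreases in every variable. Define $\bar h(y)=y^Nh(y)\mathbf 1_{\{y\ge1\}}$ and
$$\Sigma_\xi(x)=\int_0^xe^{\mathrm i\xi y}\,\bar h(y)\,\mathrm dy,\qquad \Theta_\xi(x)=\int_{|y|\le x}e^{\mathrm i\xi|y|}K(y)\prod_i\bar h(y_i)\,\mathrm dy.$$
Let $\rho_\xi=|\Sigma_\xi|/\Sigma_0$ on $(1,\infty)$. By Lemma 9, $\Sigma_0(x)\asymp x^{N+1}$ for $x\ge2$. Approximating $x^{-N}\chi(x)$ by step functions, we see that it is enough to prove
$$\rho_\xi(x)\to0\quad\text{as }x\min(|\xi|,1)\to\infty.\tag{5.4}$$

• *An inequality for $\rho_\xi$.* By Lemma 8, $\|q\|_{1,R}\le C$ and $\|q-Q[h\mathbf 1_{[1,\infty)}]\|_{1,R}\le CR^{-\varepsilon}$. Let $\mathbf e$ be exponential with rate $\lambda$. Multiply Lemma 7 by $x^N$, use $(1+u/x)^{\theta-N}=1+O(u/x)$, and integrate against $e^{\mathrm i\xi x}$. Uniformly in $\xi$, we obtain
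$$\Sigma_\xi(x)=\mathbb E\big[e^{-\mathrm i\xi\mathbf e}\,\Theta_\xi(x+\mathbf e)\big]+O(x^{N+1-\varepsilon}).\tag{5.5}$$

Write $y=(y_1,y')$. By monotonicity there is a positive measure $\pi_{z,y'}$ such that $K(y)\mathbf 1_{\{|y|\le z\}}=\pi_{z,y'}([y_1,\infty))$. Then
$$\Theta_\xi(z)=\int\prod_{i\ge2}e^{\mathrm i\xi y_i}\bar h(y_i)\int\Sigma_\xi(t)\,\pi_{z,y'}(\mathrm dt)\,\mathrm dy'.\tag{5.6}$$
For large $x$, let $P_x(\mathrm dt)$ be the probability measure proportional to
$$\mathbb E\int\prod_{i\ge2}\bar h(y_i)\,\Sigma_0(t)\,\pi_{x+\mathbf e,y'}(\mathrm dt)\,\mathrm dy'.$$
By (5.5), its normalizing constant is $\Sigma_0(x)(1+O(x^{-\varepsilon}))$. If $Y$ has law $P_x$, then
$$\mathbb E[(Y-x)^+]\le C,\qquad \mathbb P(Y\le\eta x)\le C\eta^\varepsilon.\tag{5.7}$$
The first bound holds because $t\le x+\mathbf e$. For the second, the part of $\Theta_0(z)$ with $t\le\eta x$ in (5.6) is at most the part with $y_1\le\eta x$ in its definition. By Lemma 8, the latter is at most $C\sum_R R^{N+1}(\eta x/R)^\varepsilon$, summed over dyadic $R\le z$.

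Now take $z\ge x$, $x/(2d)\le t<x/d$ and $y'_+\le x/d$. By (5.3),
$$\pi_{z,y'}(\mathrm dt)\ge c\,x^{-1}K(x,\dots,x)\,\mathrm dt=c'x^{-1-(N+1)(d-1)}\,\mathrm dt.$$
This minorant defines a measure $P_x^0\le P_x$, carried by $[x/(2d),x/d]$, whose mass is at least $c$. For the minorant, the $y'$-integral in (5.6) factorizes as $\Sigma_\xi(x/d)^{d-1}$. We bound the rest of (5.6) by the triangle inequality, and get
$$\rho_\xi(x)\le\int\rho_\xi\,\mathrm dP_x-\big(1-\rho_\xi(x/d)\big)\int\rho_\xi\,\mathrm dP_x^0+Cx^{-\varepsilon}.\tag{5.8}$$

• *A uniform gap.* We claim that $\rho_\xi(x)\le1-\delta$, for some $\delta>0$, whenever $x\min(|\xi|,1)\ge3$.

First suppose that $R:=1/|\xi|$ is large, and put $b(x)=(1+(R/x)^{\varepsilon/2})\mathbf 1_{\{x\ge R\}}$. We use (5.7) and $\mathbb P(Y\le x/d)\ge c$. They give a constant $M$ such that, for $x\ge MR$,
$$\int b\,\mathrm dP_x-b(x)\ge c(R/x)^{\varepsilon/2}-C(R/x)^\varepsilon\ge c'(R/x)^{\varepsilon/2}.$$
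For a small fixed $\eta$, both $[0,\eta R]$ and $[2\eta R,R]$ have $\bar h$-mass at least $cR^{N+1}$. Also,
$$\Sigma_0(x)^2-|\Sigma_\xi(x)|^2=\iint_{[0,x]^2}\big(1-\cos\xi(y-z)\big)\bar h(y)\bar h(z)\,\mathrm dy\,\mathrm dz.$$
Hence $\rho_\xi\le1-2\delta$ on $[R,MR]$, with $\delta$ independent of $R$.

The bounded function $Z=\rho_\xi+\delta b-1$ is thus non-positive on $(1,MR]$. If $R$ is large, (5.8) gives $Z(x)\le\int Z\,\mathrm dP_x$ for $x>MR$. The Markov chain with kernel $P$ reaches $(1,MR]$ almost surely, since $\mathbb E[Y]\le(1-c)x$ outside this interval. Optional stopping gives $Z\le0$ everywhere, as required.

Now suppose that $|\xi|\ge\xi_0>0$. By (5.1), on $[1,x]$ the function $\bar h$ dominates $c\sum_{1\le j\le x-1}\bar h(j+1)\mathbf 1_{[j,j+1]}$. This step function has mass at least $c'\Sigma_0(x)$. Since $|\int_0^1e^{\mathrm i\xi y}\mathrm dy|$ is bounded away from 1, the claim follows in this case too.

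• *End of the proof.* Let $\rho^*$ be the upper limit in (5.4). The gap, (5.7) and (5.8) give $\rho^*\le(1-c\delta)\rho^*$. So $\rho^*=0$. $\square$

### 5.4 Conclusion: end of the proof of Theorem 2

Write $h_R=h(R\,\cdot)$ and $M_p(R)=\sup_{1\le T\le R}\|h\|_{p,T}$. By (5.1) and Lemma 9, $M_p(R)\le CR$.

Fix $\delta>0$. Using Lemma 8, cut $k$ off continuously near the boundary of the simplex. Then approximate the resulting kernel uniformly by sums of products. For large $R$, this writes $q(R\,\cdot)$ on $[1,2]$ as a fixed finite sum of convolutions
$$(\chi_1h_R)*\dots*(\chi_dh_R),\qquad\chi_i\in C_c(0,4),\tag{5.9}$$
plus an error whose $L^p$ norm is at most $\delta M_p(2R)$, for $p=2$ and $p=\infty$.

• *Upper bound.* The functions $\chi_ih_R$ are bounded in $L^1$. By Plancherel's theorem and Proposition 10, for any $\delta'>0$ and large $R$, the $L^2$ norm of (5.9) is at most $C_{\delta'}+\delta'M_2(2R)$. Lemma 7 and (5.2) then give, for $p=2$ and all $R\ge1$,
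$$M_p(R)\le C_\delta+C\delta\sum_{j\ge0}4^{-j}M_p(2^{j+1}R).\tag{5.10}$$
For $\eta>0$, the number $\Lambda=\sup_RM_p(R)/(1+\eta R)$ is finite, and (5.10) gives $\Lambda\le C_\delta+4C\delta\Lambda$. Take $\delta$ small and let $\eta\to0$. This shows that $M_2$ is bounded.

By Young's inequality, (5.9) is now bounded in $L^\infty$. So (5.10) also holds for $p=\infty$, and $h$ is bounded on $[1,\infty)$.

• *Compactness.* Extract a subsequence along which $h_{R_n}$ converges weakly in $L^2_{\mathrm{loc}}(0,\infty)$ to a bounded function $\phi$. By Proposition 10, the Fourier transforms of $\chi h_{R_n}$ converge uniformly on $\mathbb R$ for each $\chi\in C_c(0,\infty)$. Hence the convolutions (5.9) converge in $L^2$, and $q(R_n\,\cdot)\to Q[\phi]$ in $L^2_{\mathrm{loc}}$.

After rescaling, $\mathcal E$ is an approximate identity. Lemma 7 therefore shows that $\phi=Q[\phi]$ and that $h_{R_n}\to\phi$ strongly in $L^2_{\mathrm{loc}}$. The convolutions (5.9) then converge uniformly. Repeating the argument, we find that $\phi$ is continuous and that $h_{R_n}\to\phi$ locally uniformly.

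• *Lower bound.* The open set $O=\{\phi>0\}$ accumulates at $0$, by Lemma 9. By (3.2), it is stable under sums of $d$ elements. Let $(u,v)\subset O$, and choose $w\in O$ with $(d-1)w<v-u$. The translates of $(u,v)$ by multiples of $(d-1)w$ lie in $O$ and cover $(u,\infty)$. Thus $O=(0,\infty)$. Every subsequential limit has $\phi(1)>0$, so $\liminf_{x\to\infty}h(x)>0$. $\square$

## 6 Proof of Theorem 3

The factor $\prod_is_i^{b-1}$ contributes $(b-1)(1-ds_1)$ to $y_1\partial_1\ln f$. The factor $\sum_i(1-s_i)^{-1}$ contributes a term in $[-1,1]$. The factor $a+(2-4a)s_1s_2$ is smooth and positive on the closed simplex. So $(\mathbf H)$ holds in all three cases.

By Theorem 2, it remains to show that a continuous solution $\phi$ of (3.2) that is bounded away from $0$ and $\infty$ equals 1.

**Dirichlet densities.** We use frequency multipliers in the manner of Popov and of Zames and Falb [13]. Put $A=b+\theta>0$ and $n=(d-1)A=(d-1)b+1+a\le4$. Let $\Gamma_A$ be a Gamma variable of shape $A$, and let $B$ be a $\mathrm{Beta}(A,n)$ variable. The function $v(t)=\mathbb E[\phi(e^t\Gamma_A)]$ is bounded away from $0$ and $\infty$, and all its derivatives are bounded.

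Since $k$ is the Dirichlet$(A,\dots,A)$ density, (3.2) gives $v(t)^d=\mathbb E[\phi(e^t\Gamma_{dA})]$. So $V=v-1$ and $W=v^d-1$ satisfy
$$V=\mathcal KW,\qquad\text{where }\mathcal KW(t):=\mathbb E[W(t+\ln B)].$$
If $n\le2$, set $\Pi V=-V'$. If $2<n\le4$, set
$$\Pi V=V'+(2A+1)\big(V-\mathbb E[V(\cdot+\mathbf e)]\big),$$
with $\mathbf e$ exponential of rate $A+1$. The second operator has symbol $-\mathrm i\xi(A+\mathrm i\xi)/(A+1-\mathrm i\xi)$. In both cases, the symbol of $\Pi\mathcal K$ is a positive function times
$$-\mathrm i\xi\,\Gamma(A'+\mathrm i\xi)/\Gamma(A'+n'+\mathrm i\xi),$$
where $(A',n')$ is $(A,n)$ or $(A+2,n-2)$ respectively. Thus $0<n'\le2$. For $\xi>0$,
$$\arg\frac{\Gamma(A'+n'+\mathrm i\xi)}{\Gamma(A'+\mathrm i\xi)}=\int_0^{n'}\sum_{j\ge0}\frac{\xi\,\mathrm du}{(A'+u+j)^2+\xi^2}\in(0,\pi).$$
So the symbol of $\Pi\mathcal K$ has strictly negative real part for $\xi\ne0$.

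On the other hand, $W=\Phi'(V)$ for a convex function $\Phi\ge0$ with $\Phi(0)=0$. Hence $WV'=(\Phi(V))'$, and
$$W(t)\big(V(t)-V(t+u)\big)\ge\Phi(V(t))-\Phi(V(t+u)).$$
It follows that $\int_{-T}^TW\,\Pi V\ge-C\epsilon_T$, where $\epsilon_T=\sup_{|t|\ge T}(|W|+|W'|)$.

Let $W_T$ be $W$ cut off smoothly between $|t|=T$ and $|t|=T+1$. Since $\ln B$ and $\mathbf e$ have exponential tails, we also have $\int W_T\,\Pi\mathcal KW_T\ge-C\epsilon_T$. Take $\chi$ with $\hat\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. Plancherel's theorem and Fatou's lemma give
$$\|\chi*W\|_2^2\le C_\chi\lim_{T\to\infty}\epsilon_T.\tag{6.1}$$
In particular, the uniformly continuous function $\chi*W$ vanishes at $\pm\infty$. Every limit of translates of $W$ at $\pm\infty$ is therefore constant. The constant is $0$, because $1$ is the only positive solution of $v=v^d$. So $\epsilon_T\to0$, and (6.1) shows that $W$ is constant, hence zero. Injectivity of the Laplace transform gives $\phi=1$.

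**Ford's densities.** Here $k(s)=\frac3{1+a}\big(a+(2-4a)s_1s_2\big)$. Put $U_j(p)=\int_0^\infty x^je^{-px}\phi(x)\,\mathrm dx$, so that $U_j(p)\asymp p^{-j-1}$. Multiplying (3.2) by $x^3$ and taking Laplace transforms gives
$$(1+a)U_3=6a\,U_0U_2+6(1-a)U_1^2.$$
The ratios $X=U_0^2/U_1$ and $Y=U_0U_2/U_1^2$ stay in a compact subset of $(0,\infty)$. Use $\ln U_0$ as time, which ranges over all of $\mathbb R$. Then
$$\dot X=X(2-Y),\qquad \dot Y=Y\big(1-2Y+Xw(Y)\big),\qquad w(y):=\frac6{1+a}\Big(a+\frac{1-a}y\Big).$$
The function $w$ is positive and decreasing, and $w(2)=3$. The non-negative function
$$\mathcal V=X-1-\ln X+\int_2^Y\frac{y-2}{y\,w(y)}\,\mathrm dy$$
satisfies $\dot{\mathcal V}=(Y-2)(1-2Y+w(Y))/w(Y)$, which is negative unless $Y=2$. The only orbit contained in $\{Y=2\}$ is the point $(1,2)$. By LaSalle's invariance principle, $\mathcal V\to0$ at time $-\infty$, and so $\mathcal V\equiv0$. Hence $-U_0'=U_0^2$, which gives $U_0=1/p$ and $\phi=1$.

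**The $d$-ary densities.** Put $A=1/d+\theta=2/(d-1)$ and $\psi(x)=x^{A-1}\phi(x)$. By symmetry, (3.2) reads
$$x\psi(x)=c\int_0^x\psi(x-y)\,\psi^{*(d-1)}(y)\,\frac{\mathrm dy}y.$$
The Laplace transform $U$ of $\psi$ satisfies $U(p)\asymp p^{-A}$ and $-(\ln U)'(p)=c\int_p^\infty U^{d-1}$. Differentiate, multiply by $(\ln U)'$, and integrate from $\infty$. This gives $((\ln U)')^2=cAU^{d-1}$. So $U^{-1/A}$ is affine, and it vanishes at $0$. Therefore $\phi$ is constant, and equals 1. $\square$

## 7 Proof of Theorem 4

Here $a=d-2$ and $\theta=1$. Constants in this section do not depend on $d$, and $o(1)$ refers to $d\to\infty$. Put $G(y)=e^{\lambda y}g(y)$, let $U$ be its Laplace transform, and define
$$\mu(\mathrm dy)=\frac{G(y)}{d\,y^2}\,\mathrm dy,\qquad \kappa(u)=e\,u^2e^{-2u},\qquad V(z)=\int\kappa(y/z)\,\mu(\mathrm dy)=\frac e{d\,z^2}\,U(2/z).$$
We show that $\mu$ concentrates on narrow peaks whose successive positions have ratio close to $d$.

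• *A priori bounds.* Taking $c=1$ in (3.1) gives $\lambda\ge1/3$ for large $d$. Decomposing at the first split gives $g(y)\le y^{-a}$, and also $\mathbb E[\zeta]\le1+\frac2{d+1}\mathbb E[\zeta]$. Hence $\mathbb E[\zeta]\le2$, and $g(y)\to1$ for each fixed $y<1$.

Let $M=\sup_{z\ge d^{-1/2}}V(z)$, which is finite by Theorem 2. For fixed $\eta>0$ and large $d$,
$$M\ge V(1)\ge c_\eta\,d^{-1}e^{(1-\eta)\lambda}.\tag{7.1}$$
Equation (4.1) reads $y^{d-1}g-a^{-1}y^{2d-2}g'=(d-1)!\,g^{*d}$. Integrating by parts,
$$(d-1)!\,U(p)^d=\int_0^\infty\Big(y^{d-1}+\frac{2d-2}a\,y^{2d-3}+\frac{\lambda-p}a\,y^{2d-2}\Big)e^{-py}G(y)\,\mathrm dy.$$
For $j\le2d$ and $p\le2\sqrt d$,
$$\int_0^\infty y^je^{-py}G(y)\,\mathrm dy\le U(p/d)\sup_y\,y^je^{-(1-1/d)py}\le Cd^3Mp^{-2}\Big(\frac j{ep}\Big)^j.$$
By (7.1), $1+\lambda\le CdM$. Stirling's formula now gives $M^d\le d^CM^2$. Consequently
$$M^d\le d^C,\qquad \lambda\le(1+o(1))\ln d,\qquad \mu([y,2y])\le C\ \text{ for }y\ge d^{-1/2}.\tag{7.2}$$

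• *A small value of $V$ creates a gap.* Let $\varrho=1.1$ and $r=\varrho^{1/3}$. Call $y$ *empty* if $\mu([y,ry])\le\exp(-d^{1/3})$. For fixed $\delta>0$ and large $d$, we claim that
$$z\ge d^{-1/2}\ \text{ and }\ V\le1-\delta\text{ on }[z,r^2z]\quad\Longrightarrow\quad zd\text{ is empty}.\tag{7.3}$$
Put $\sigma(\mathrm dy)=a(d-1)!\,y^{2-2d}G^{*d}(y)\,\mathrm dy$. By (4.1), $G(x)\le\int_x^\infty e^{-\lambda(y-x)}\sigma(\mathrm dy)$. The exponential Markov inequality with $p=2d/x$, together with Stirling's formula, gives
$$\sigma([x,x+x/d])\le d^Cx^2\,V(x/d)^d.$$
Take $x=zd$. The part of $\sigma$ on $[x,r^2x]$ contributes at most $d^C(1-\delta)^d$ to $\mu([x,rx])$. By (7.2), the rest contributes at most $d^Ce^{-c\sqrt d}$. This proves (7.3).

• *One peak produces one peak.* For $w>0$, let $B(z)=\int_{[w/\varrho,\varrho w]}\kappa(y/z)\,\mu(\mathrm dy)$. This function increases for $z<w/\varrho$ and decreases for $z>\varrho w$. In the variable $p=2w/z\in[1,4]$,
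$$(\ln B)''\le-2p^{-2}+(\varrho-1/\varrho)^2/4\le-1/10.$$
So $B$ has a unique maximizer $z^*\in[w/\varrho,\varrho w]$. Moreover, there is an absolute constant $\delta>0$ such that
$$B\le(1-4\delta)B(z^*)\quad\text{outside }(z^*/r,rz^*).\tag{7.4}$$

• *Induction.* We construct $z_0=1$ and $z_{j+1}\in[z_jd/\varrho,\ \varrho z_jd]$ such that every $y\ge1$ outside the peaks $[z_j/\varrho,\varrho z_j]$ is empty. This holds for $y\le\sqrt d$, because $G(y)\le y^{-a}e^{\lambda y}$. Suppose that $z_0,\dots,z_j$ have been constructed and that it holds for $y\le z_j\sqrt d$.

Uniformly in $z\ge d^{-1/2}$, each of the following sets contributes $o(1)$ to $V(z)$:

- the empty points;
- the points $y\ge1/\varrho$ with $|\ln(y/z)|\ge\frac1{20}\ln d$, by (7.2);
- the interval $(0,1/\varrho)$. Its contribution is at most $e/(zd)$ if $z\le1/\lambda$, and at most $e\lambda^2e^{\lambda/\varrho}/d$ otherwise.

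Define $B$ and $z^*$ with $w=z_j$. Then $V\le B+\delta$ on $[z_jd^{-1/2},z_jd^{0.4}]$, and $B(z^*)\le M\le1+\delta$. By (7.4), $V\le1-\delta$ on this interval outside $(z^*/r,rz^*)$. Set $z_{j+1}=z^*d$. By (7.3), the required property extends up to $z_jd^{1.3}$.

It follows that $V=o(1)$ on $[z_jd^{0.2},z_jd^{0.7}]$. A second use of (7.3) extends the property beyond $z_{j+1}\sqrt d$. All the estimates are uniform in $j$, so the induction is complete.

• *Conclusion.* There are arbitrarily large empty points. If $h$ had a limit, it would be 1 by Theorem 2, and $\mu([y,ry])$ would tend to $d^{-1}c_*\ln r$. Since $c_*\ge(3d)^{-1/(d-1)}$, this is impossible for large $d$. $\square$

## 8 Proof of Theorem 5

Put $x=t^{-1/a}$ and fix $u>0$. Then $x':=(t-\tau u)^{-1/a}=x+u/\lambda+o(1)$. By Theorem 2, $h(x')/h(x)\to1$. Hence $g(x')/g(x)\to e^{-u}$, which is the first assertion.

Now assume (3.3). By the branching and scaling properties, the conditioned law of the evolution up to time $\tau u$ has density
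$$\prod_ig\big(x'F_i(\tau u)\big)\big/g(x)\tag{8.1}$$
with respect to the unconditioned law.

Fix $\eta>0$, and call a dislocation *large* if its smallest piece has relative size at least $\eta$. We define *principal* particles recursively. The initial particle is principal. When a principal particle undergoes a large dislocation, all its pieces are principal. At any other dislocation, only its largest piece is. The remaining pieces are debris.

Consider the histories with exactly $n$ large dislocations of principal particles, at times $\tau u_1<\dots<\tau u_n<\tau u$, with prescribed parents and with outcomes $\mathbf s^1,\dots,\mathbf s^n$. Let $\mu_j$ be the mass of the $j$-th parent, computed as if there were no debris.

As long as principal masses exceed $\eta^n/2$, debris mass is produced at a bounded mean rate. Since $\tau=O(x^{-1-a})$, Markov's inequality shows that the total debris mass is at most $x^{-1-a/2}$ with probability $1-o(1)$, uniformly over these histories. Restricted to this event, the unconditioned law of the history is
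$$(1+o(1))\prod_{j\le n}\tau\mu_j^{-a}\,\mathrm du_j\,\nu(\mathrm d\mathbf s^j).$$

By (2.1), the debris contributes a factor $1-o(1)$ to (8.1). We apply (3.3) to the $1+n(d-1)$ principal particles, and find that (8.1) equals
$$(1+o(1))\,e^{-u}\,(c_*x^\theta)^{n(d-1)}\prod_{j\le n}\Big(\mu_j^{1+a}\prod_{i\le d}(s_i^j)^\theta\Big).$$
Now $\tau(c_*x^\theta)^{d-1}=1/m$. So the conditioned law of these histories converges to
$$e^{-u}\prod_{j\le n}\mu_j\,\mathrm du_j\,\nu^*(\mathrm d\mathbf s^j).$$
This is the law of the history of the $(1,\nu^*)$-fragmentation, whose total jump rate is 1. Summed over $n$ and over the choice of parents, its mass tends to 1 as $\eta\to0$. All other histories are therefore negligible, and the convergence follows. $\square$

## 9 Some examples and applications

In each example, $\lambda\in(0,\infty)$ is the constant given by Theorem 1 for that model.

**Ex.1. The Brownian fragmentation.** Here $a=1/2$ and $\nu(s_1\in\mathrm ds)=\sqrt{2/\pi}\,(s(1-s))^{-3/2}\,\mathrm ds$ on $(1/2,1)$. The time $\zeta$ is the maximum of a standard Brownian excursion [1]. We have $m=(2\pi)^{-1/2}$, so $c_*=2\sqrt{2\pi}\,\lambda$. With $\lambda=\pi^2/2$, this agrees with the classical formula [3]
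$$\mathbb P(\zeta\le t)=\sqrt2\,\pi^{5/2}\,t^{-3}\sum_{n\ge1}n^2e^{-\pi^2n^2/(2t^2)}.$$

**Ex.2. Uniform fragmentations.** Theorem 2 applies to uniform splitting into $d$ pieces, for all $d\ge2$ and all $\alpha<0$. For $d=2$ and $a\le2$, Theorem 3 gives
$$\mathbb P(\zeta\le t)\sim\frac{\lambda\,\Gamma(4+2a)}{a\,\Gamma(2+a)^2}\,t^{-1-1/a}\exp\big(-\lambda t^{-1/a}\big).$$
The equivalent (3.3) also holds for $d=3$ and $a\le1$. By Theorem 4, it fails for large $d$ when $a=d-2$.

**Ex.3. Ford's trees.** The scaling limit of Ford's model with parameter $a\in(0,1)$ is a fragmentation tree of index $-a$ [10]. In the normalization of [8], the density of $s_1$ on $(1/2,1)$ is that of Theorem 3(2), divided by $\Gamma(1-a)$. The height satisfies
$$\mathbb P(\zeta\le t)\sim\frac{6\lambda\,\Gamma(1-a)}{a(1+a)}\,t^{-1-1/a}\exp\big(-\lambda t^{-1/a}\big).$$

**Ex.4. Beta-splitting trees.** For $\beta\in(-2,-1)$, the scaling limit of Aldous's model has $a=-1-\beta$ and $\nu(s_1\in\mathrm ds)=|\Gamma(1+\beta)|^{-1}(s(1-s))^\beta\,\mathrm ds$ on $(1/2,1)$; see [8, 10]. Theorem 3(1) applies with $b=-a$, for every $\beta$ in this range, and gives
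$$\mathbb P(\zeta\le t)\sim\frac{2\lambda\,\Gamma(1-a)}{a^2}\,t^{-1-1/a}\exp\big(-\lambda t^{-1/a}\big).$$
For all these trees $\nu^*$ is uniform binary splitting. The limit in Theorem 5 therefore does not depend on $\beta$: it is the fragmentation of $[0,1]$ by uniform cuts arriving at rate 1.

**Ex.5. $d$-ary growing trees.** The limit trees of Haas and Stephenson [11] are those of Theorem 3(3). Their height satisfies
$$\mathbb P(\zeta\le t)\sim c_*\,t^{-(d+1)/(d-1)}\exp\big(-\lambda t^{-d}\big).$$
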